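# A short proof of the chordality dichotomy for Bounded Block Vertex Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Brettell, Kwon and Marx proved that Bounded 𝒫-Block Vertex Deletion can be solved in time $2^{O(wd^2)}k^2n$ on graphs of treewidth $w$ when 𝒫 is a block-hereditary, polynomial-time recognizable class of chordal graphs. We give a short proof. A graph with admissible blocks is certified by vertex labels that are checked on edges and triangles, together with the acyclicity of a parent function. All these conditions amount to one coefficient of a product of local polynomials, which a generic dynamic program handles. The proof also removes the factor $k^2$, allows weights and does not use heredity. We include a short proof of the lower bound for non-chordal classes.

## 1. Introduction

A graph is *biconnected* if it is connected and has no cut vertex; this includes $K_1$ and $K_2$. A *block* is a maximal biconnected subgraph. Given a graph class 𝒫 and an integer $d\ge1$, call a graph *good* if each of its blocks has at most $d$ vertices and belongs to 𝒫.

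**Bounded 𝒫-Block Vertex Deletion** asks, given an $n$-vertex graph $G$ of treewidth at most $w$ and integers $d,k$, whether $G-S$ is good for some set $S$ of at most $k$ vertices. We assume $w\ge1$. The class 𝒫 is *block-hereditary* if it is closed under taking biconnected induced subgraphs.

### Known results

The case $\mathcal P=\{K_1,K_2\}$, $d=2$ is Feedback Vertex Set. Algorithms for it with running time $2^{O(w)}n^{O(1)}$ are due to Cygan et al. [5] (randomized) and Bodlaender, Cygan, Kratsch and Nederlof [1] (deterministic). The general case is the following dichotomy.

**Theorem A** (Bonnet, Brettell, Kwon and Marx [3, Theorems 1.1 and 1.2]). *Let 𝒫 be block-hereditary and recognizable in polynomial time.*

1. *If all graphs in 𝒫 are chordal, the problem can be solved in time $2^{O(wd^2)}k^2n$.*
2. *If 𝒫 contains the cycle $C_\ell$ for some $\ell\ge4$, the problem has no $2^{o(w\log w)}n^{O(1)}$-time algorithm, even for $d=\ell$, unless the Exponential Time Hypothesis (ETH) fails.*

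The proof in [3] is the only one I know. Włodarczyk [10] later solved weighted Chordal Vertex Deletion in time $2^{O(w)}n$, but that result does not constrain the sizes or isomorphism types of the blocks.

### What is new

The main contribution is a much shorter proof of part 1, in a slightly stronger form.

**Theorem B.** *Let 𝒫 be a polynomial-time recognizable class of chordal graphs with $K_1\in\mathcal P$. Given $d$ and an $n$-vertex graph $G$ of treewidth at most $w$ with nonnegative vertex weights, the minimum weight of a set $S$ such that $G-S$ is good can be computed deterministically in time $2^{O(wd^2)}n$.*

As usual, adding or comparing weights takes unit time. Theorem B implies Theorem A(1): a block-hereditary class without $K_1$ contains no nonempty graph, and then $S=V(G)$ is the only solution.

The proof in [3] tracks how the blocks of partial solutions merge across a bag. It uses seven structural statements about chordal graphs and their gluing, an exchange theorem, an adaptation of representative sets, and a separate structural analysis for each type of node in the decomposition.

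We never consider the blocks of a partial solution. Our graph theory (Section 2) concerns only the final graph $G-S$ and involves no tree decomposition. Our dynamic program (Section 3) involves neither blocks nor chordality, and is correct by linearity. Section 4 connects the two. The only results imported for Theorem B are Dirac's theorem on simplicial vertices and the computation of a nice tree decomposition.

Section 5 proves Theorem A(2). It follows the design of the reduction in [3], with a simpler selection gadget. The additional hardness results of [3] for bounded components are not treated here.

### Ideas taken from elsewhere

Guessing the final labelled shape of each block is an idea of [3]. So is the principle that local agreement with a chordal graph forces global agreement. Recording depth modulo 3 to orient a tree is folklore. Pruning a table to a minimum-cost basis is the rank-based approach of [1]; see also [7]. Detecting repetitions with square-zero elements is familiar from Koutis [8]. Our acyclicity test is a form of the matrix-tree determinant, which is also used in [1].

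## 2. A certificate for good graphs

Fix $d$ and a class 𝒫 as in Theorem B. A *pattern* is a biconnected graph $Q\in\mathcal P$ on a vertex set $\{0,\dots,m\}$, with $0\le m<d$, such that:

- for every $i\ge1$, the neighbours of $i$ smaller than $i$ form a nonempty clique;
- the largest of them, denoted $p(i)$, is nonzero whenever $i\ge2$.

The function $p$ depends on $Q$, which will be clear from context. The next lemma is our only use of chordality.

**Lemma 1.** *Let $B\in\mathcal P$ be biconnected with at most $d$ vertices, and let $u\in V(B)$. Then $B$ can be numbered as a pattern in which $u$ receives the number $0$.*

*Proof.* A vertex is *simplicial* if its neighbours form a clique. Every chordal graph with at least two vertices has at least two simplicial vertices [6]. Repeatedly delete a simplicial vertex other than $u$. Give $u$ the number $0$, and number the other vertices in reverse order of deletion. The smaller neighbours of each vertex then form a clique.

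Deleting a simplicial vertex never disconnects a graph, and neither $B$ nor $B-u$ is disconnected. Hence $\{0,\dots,i\}$ and $\{1,\dots,i\}$ induce connected graphs for every $i\ge1$. So every $i\ge1$ has a smaller neighbour, and every $i\ge2$ has a nonzero smaller neighbour. ∎

A *label* is a triple $(Q,i,a)$ consisting of a pattern $Q$, a *position* $i\in V(Q)$ and a *level* $a\in\mathbb Z_3$. Position $0$ is allowed only when $Q=K_1$. A vertex whose label has position $0$ is a *root*.

Suppose every vertex of a graph $H$ has a label. Let $v$ have label $(Q,i,a)$ and let $j\in N_Q(i)$. A neighbour $u$ of $v$ is a *$j$-neighbour* of $v$ if

- $j\ge1$ and $u$ has label $(Q,j,a)$, or
- $j=0$ and $u$ has level $a-1$.

In particular, a root has no $j$-neighbours. The labelling is a *certificate* if the following conditions hold.

- **(C1)** For every edge, one end is a $j$-neighbour of the other for some $j$.
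- **(C2)** Every vertex $v$, with label $(Q,i,a)$, has exactly one $j$-neighbour for each $j\in N_Q(i)$. We denote it by $v[j]$.
- **(C3)** For every such $v$, if $j,j'\in N_Q(i)$ are adjacent in $Q$, then $v[j]$ and $v[j']$ are adjacent in $H$.
- **(C4)** Call $v[p(i)]$ the *parent* of such a vertex $v$ when $i\ge1$. The arcs from vertices to their parents form no directed cycle.

**Lemma 2.** *A graph $H$ is good if and only if it has a certificate.*

*Proof.* **Good graphs have certificates.** Choose a root in each component and label it $(K_1,0,0)$. In each block with at least two vertices, call the vertex nearest to the root the *top*, and call the other vertices the *body*. By the tree structure of blocks, the bodies partition the non-root vertices.

Process these blocks outwards from the roots. Using Lemma 1, number a block as a pattern $Q$ with its top numbered $0$. If the top has level $a-1$, give the body vertex numbered $i$ the label $(Q,i,a)$.

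Let $v$ be this vertex. For $j\in N_Q(i)$, the vertex numbered $j$ is the only $j$-neighbour of $v$ in the block. Every neighbour of $v$ outside the block lies in the body of a block with top $v$. Such a neighbour has level $a+1\notin\{a,a-1\}$, so it is not a $j$-neighbour. This gives (C2) and (C3). Every edge has an end in the body of its block, which gives (C1). Following parents decreases the number until the top is reached, and then continues in a block nearer to the root. This gives (C4).

**Graphs with certificates are good.** A *copy* is a homomorphism $\varphi:Q\to H$ from a pattern $Q\ne K_1$ such that, for some $a$, the vertex $\varphi(0)$ has level $a-1$ and $\varphi(i)$ has label $(Q,i,a)$ for all $i\ge1$. These vertices have distinct labels, so the image of $\varphi$ is a subgraph isomorphic to $Q$. Call $\varphi(0)$ its top and the other vertices its body. By (C2),

$$\varphi(i)[j]=\varphi(j)\qquad\text{for all } i\ge1,\ j\in N_Q(i).\tag{1}$$

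We claim that every non-root vertex $v$ lies in the body of exactly one copy. Let $v$ have label $(Q,i,a)$. Uniqueness follows from (1), because $Q-0$ is connected and contains a neighbour of $0$. We prove existence by induction on $i$.

If $i=1$, put $\varphi(1)=v$ and $\varphi(0)=v[0]$. For $h=2,3,\dots$ in turn, extend $\varphi$ by
$$\varphi(h)=u[h],\qquad\text{where } u=\varphi(p(h)).$$
We must check that $\varphi(h)$ is adjacent to $\varphi(j)$ for every smaller neighbour $j$ of $h$. This is clear for $j=p(h)$. Any other such $j$ is adjacent to $p(h)$, since the smaller neighbours of $h$ form a clique. By the earlier steps $\varphi(j)$ is adjacent to $u$, so $\varphi(j)=u[j]$. Condition (C3) at $u$ now gives the required edge.

If $i\ge2$, the parent $u$ of $v$ has label $(Q,p(i),a)$ with $1\le p(i)<i$. By induction $u=\varphi(p(i))$ for some copy $\varphi$. Then $v=u[i]=\varphi(i)$ by (C2) and (1). This proves the claim.

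By the claim, (C1) and (1), the graph $H$ is the union of its roots and the images of the copies. By (C4), every vertex has a finite *depth*, the number of parent steps from it to a root. By (1), parent steps lead from each body vertex of a copy to its top, so the body vertices are deeper than the top.

Start with the roots and add the images of the copies in order of nondecreasing depth of their tops. When a copy is added, its body vertices are new: they are not roots, they lie in no other body, and they are deeper than all earlier tops. So each step attaches a biconnected graph along at most one vertex. The blocks of $H$ are therefore these images and the isolated vertices, and $H$ is good. ∎

## 3. A generic dynamic program

Let $G=(V,E)$ be a graph, and give each vertex its own $r\ge1$ variables. For $U\subseteq V$, let $R_U$ be the polynomial ring over $\mathbb F_2$ in the variables of $U$, modulo the square of every variable. It is a vector space of dimension $2^{r|U|}$, with the square-free monomials as a basis. Let $z_U$ be the product of all variables of $U$. For disjoint sets $A,B$ and $F\in R_{A\cup B}$, write $[z_A]F\in R_B$ for the coefficient of $z_A$ in $F$.

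Let $\Lambda$ be a finite set, and consider assignments $\lambda:V\to\Lambda$. Below, $K$ ranges over the vertices, edges and triangles of $G$, viewed as vertex sets. Suppose we are given:

- for each $K$, an element $f_K(\lambda)\in R_K$ that depends only on $\lambda|_K$;
- for each vertex $v$, a cost $c_v(\lambda)$ that depends only on $\lambda(v)$.

Assume that each can be evaluated in time $(2^r|\Lambda|)^{O(1)}$. The cost of $\lambda$ is $\sum_v c_v(\lambda)$. Call $\lambda$ *feasible* if
$$[z_V]\prod_K f_K(\lambda)=1.$$

**Lemma 3.** *If $G$ has treewidth at most $w$, the minimum cost of a feasible assignment (or $\infty$ if there is none) can be computed in time $(2^r|\Lambda|)^{O(w)}n$.*

*Proof.* In time $2^{O(w)}n$, compute a nice tree decomposition of width at most $5w+4$, with $O(wn)$ nodes and with empty root and leaf bags ([2] and [4, Lemma 7.4]). For a node $t$, let $B_t$ be its bag, and let $A_t$ be the set of vertices that occur below $t$ but not in $B_t$. Every $K$ meeting $A_t$ lies in $A_t\cup B_t$. For $\lambda:A_t\cup B_t\to\Lambda$, define

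$$F_t(\lambda)=[z_{A_t}]\prod_{K\cap A_t\ne\emptyset}f_K(\lambda)\ \in R_{B_t},\qquad c_t(\lambda)=\sum_{v\in A_t}c_v(\lambda).$$

Suppressing $\lambda$ and its restrictions, we have the following recurrences.

| Node $t$ | $F_t$ | $c_t$ |
|---|---|---|
| leaf | $1$ | $0$ |
| introduce, with child $s$ | $F_s$ | $c_s$ |
| forget $v$, with child $s$ | $[z_{\{v\}}]\big(F_s\prod_{K:\,v\in K\subseteq B_s}f_K\big)$ | $c_s+c_v$ |
| join, with children $s,s'$ | $F_sF_{s'}$ | $c_s+c_{s'}$ |

The forget rule holds because the sets $K$ meeting $A_t$ but not $A_s$ are those with $v\in K\subseteq B_s$. The join rule holds because no $K$ meets both $A_s$ and $A_{s'}$.

For each node $t$ and each $\beta:B_t\to\Lambda$, we store a list of pairs $(F_t(\lambda),c_t(\lambda))$ arising from some of the extensions $\lambda$ of $\beta$. We maintain this invariant:

> (∗) For every extension $\lambda$ of $\beta$, the vector $F_t(\lambda)$ is in the span of the listed vectors of cost at most $c_t(\lambda)$.

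To build the list, apply the recurrence to all entries of the corresponding child lists. At a forget node, do so for every value of $\lambda(v)$. At a join node, do so for every pair of entries. Each resulting pair arises from an extension of $\beta$. Once the values on the bags are fixed, each recurrence is linear in each child's vector, and costs add. So (∗) for the children implies (∗) for the new list.

Now sort the list by cost, and use Gaussian elimination to discard every vector in the span of its predecessors. This preserves (∗) and leaves at most $\dim R_{B_t}=2^{O(rw)}$ entries.

There are $|\Lambda|^{O(w)}$ lists per node, and each is computed in time $(2^r|\Lambda|)^{O(w)}$. At the root, $F_t(\lambda)\in\mathbb F_2$ equals $1$ exactly when $\lambda$ is feasible. By (∗), the root list is empty if no assignment is feasible, and otherwise its single entry has the minimum cost. ∎

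## 4. Proof of Theorem B

Let $\Lambda$ consist of all labels and a symbol $\bot$, meaning "deleted". By inspecting all graphs on at most $d$ numbered vertices, we can list $\Lambda$ in time $2^{O(d^2)}$. Assigning $\bot$ to $v$ costs the weight of $v$, and assigning a label costs nothing. An assignment $\lambda$ defines the labelled graph $H=G-\lambda^{-1}(\bot)$. By Lemma 2, we seek the cheapest $\lambda$ that is a certificate for its graph $H$.

Give each vertex $v$ a variable $x_v$, and a variable $y_{v,J}$ for each $J\subseteq\{0,\dots,d-1\}$ of size one or two. Thus $r=O(d^2)$. Say that $J$ is *required* at $v$ if $v$ has a label $(Q,i,a)$ and $J$ is a clique of $Q$ contained in $N_Q(i)$. Consider the following factors.

- **(a)** For each edge of $H$ violating (C1), take a factor $0$.
- **(b)** For each $J$ not required at $v$, take one factor $y_{v,J}$.
- **(c)** For each $J$ required at $v$, take one factor $y_{v,J}$ for every clique of $H$ that consists of $v$ and one $j$-neighbour of $v$ for each $j\in J$.
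- **(d)** If $v$ is deleted or is a root, take a factor $x_v$. If $v$ has position $i\ge1$, take a factor $x_v+x_u$ for each $p(i)$-neighbour $u$ of $v$.

Each factor belongs to a vertex, edge or triangle $K$ of $G$. It lies in $R_K$, and its presence depends only on $\lambda|_K$. Let $f_K(\lambda)$ be the product of the factors belonging to $K$. We show that $\lambda$ is feasible exactly when it is a certificate for $H$.

Feasibility requires that there is no factor (a) and that every $y_{v,J}$ occurs exactly once. The first requirement is (C1). The second is (C2) for $|J|=1$ and, given (C2), is (C3) for $|J|=2$.

So assume (C1)–(C3). The factors (b) and (c) multiply to the product of all $y$-variables. There is exactly one factor (d) per vertex $v$, namely $x_v+x_{\mathrm{parent}(v)}$, or $x_v$ if $v$ has no parent.

- If the parent arcs contain a directed cycle, the factors (d) along it sum to zero. One of them is then the sum of the others. Each has square zero, so their product is zero.
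- Otherwise, multiply the factors (d) in an order that puts parents before children. When $v$ is reached, $x_{\mathrm{parent}(v)}$ already divides the product, so only the term $x_v$ survives. The product is $\prod_v x_v$.

Hence $\lambda$ is feasible if and only if (C1)–(C4) hold. Lemma 3, with $2^r|\Lambda|=2^{O(d^2)}$, proves Theorem B. ∎

The algorithm for bounded components [3, Theorem 1.3] follows without a second dynamic program.

**Corollary.** *Let 𝒫 be a polynomial-time recognizable class of chordal graphs. In time $2^{O(wd^2)}n$ one can compute the minimum size of a set $S$ such that every component of $G-S$ has at most $d$ vertices and belongs to 𝒫.*

*Proof.* The *cone* over a graph is obtained by adding a vertex adjacent to all others. Let $\mathcal P'$ consist of $K_1$ and the cones over connected members of 𝒫. These graphs are chordal. Membership is tested by removing a universal vertex, and all choices of this vertex give isomorphic graphs.

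Apply Theorem B with $\mathcal P'$ and $d+1$ to the cone over $G$, giving the new vertex weight $n+1$ and all others weight $1$. An optimal solution keeps the new vertex. For $S\subsetneq V(G)$, the blocks that remain after deleting $S$ are exactly the cones over the components of $G-S$. For $S=V(G)$, only $K_1$ remains. ∎

## 5. Proof of Theorem A(2)

Block-heredity gives $K_1,K_2,C_\ell\in\mathcal P$. Set $d=\ell$.

Lokshtanov, Marx and Saurabh [9] proved that, under ETH, the following problem has no $2^{o(q\log q)}$-time algorithm: given a graph $\Gamma$ on $[q]\times[q]$, decide whether it has an independent set of the form $\{(i,j(i)):i\in[q]\}$. (They state this for cliques; take complements.) Edges within a row are irrelevant. Let $e_1,\dots,e_m$ be the other edges, and assume $m\ge1$.

**Construction.** For $h=0,\dots,m$, create a *frame* consisting of a path $s^h_1\cdots s^h_q$ and, for each row $i$, a path $P^h_i$ on $\ell-3$ vertices. For $h\in[m]$ and each cell $(i,j)$, create two vertices:

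- $a^h_{ij}$, adjacent to $s^{h-1}_j$ and to the last vertex of $P^{h-1}_i$;
- $b^h_{ij}$, adjacent to $s^h_j$ and to the first vertex of $P^h_i$.

Call $W^h_i=\{a^h_{ij},b^h_{ij}:j\in[q]\}$ a *group*. Two vertices of the same group *conflict* if their column indices $j$ differ. In addition, if $e_h$ joins $(i,j)$ and $(i',j')$, then $a^h_{ij}$ and $a^h_{i'j'}$ conflict.

Join each conflicting pair by an edge and by a *conflict path* with $\ell-1$ new inner vertices, forming a cycle of length $\ell+1$. Call the resulting graph $G$, and put $k=mq(2q-2)$.

**Treewidth.** Let $D_h$ consist of frames $h-1$ and $h$ and the conflicting pair defined by $e_h$. Arrange the bags $D_1,\dots,D_m$ in a path. Attach to $D_h$ the bags $D_h\cup W^h_i$ for $i\in[q]$. For each conflict path, attach a bag consisting of its vertices to a bag containing both its ends. This is a tree decomposition of width $O(\ell q)$.

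**From an independent set to a solution.** In each group $W^h_i$, delete the $2q-2$ vertices whose column is not $j(i)$. Every conflicting pair loses a vertex. So the edge joining the pair disappears, and no remaining edge of its conflict path lies on a cycle.

Apart from these remnants, the graph has one component for each $h$. It consists of the path $s^h_1\cdots s^h_q$ and, for each $i$, the path $b^h_{i,j(i)}\,P^h_i\,a^{h+1}_{i,j(i)}$ with both ends joined to $s^h_{j(i)}$. This forms a $C_\ell$ attached at one vertex. For $h\in\{0,m\}$ one of the two ends does not exist, and we get a pendant path instead. Hence every block is $K_1$, $K_2$ or $C_\ell$.

**From a solution to an independent set.** A solution $S$ with $|S|\le k$ meets every cycle longer than $\ell$. We use only this property. It is preserved when an inner vertex of a conflict path is replaced in $S$ by an end of that path. So we may assume that $S$ contains no such inner vertex, and hence meets every conflicting pair.

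The surviving vertices of a group then share a column, so $S$ contains at least $2q-2$ vertices of each of the $mq$ groups. This exhausts the budget. Therefore no frame vertex is deleted, and the survivors of $W^h_i$ are exactly $a^h_{ij}$ and $b^h_{ij}$ for one column $j=j(h,i)$.

Suppose that $j=j(h,i)$ differs from $j'=j(h+1,i)$. The path $b^h_{ij}\,P^h_i\,a^{h+1}_{ij'}$ and the subpath of the frame from $s^h_{j'}$ to $s^h_j$ then form a surviving cycle of length $\ell+|j-j'|>\ell$, a contradiction. So $j(h,i)=j(i)$ does not depend on $h$. The conflict defined by $e_h$ shows that the cells $(i,j(i))$ do not include both ends of $e_h$. These cells are therefore independent.

For fixed $\ell$, the graph $G$ is built in time $q^{O(1)}$ and has treewidth $O(q)$. A $2^{o(w\log w)}n^{O(1)}$-time algorithm would thus decide the instance $\Gamma$ in time $2^{o(q\log q)}$, contradicting ETH. ∎
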